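\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\csph}{{\widehat{\C}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bcV}{\overline{\cV}}
\newcommand{\bh}{{\bar h}}
\newcommand{\br}{{\bar r}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cm}{\operatorname{cm}_\Lambda}
\newcommand{\cn}{\operatorname{cn}_\Lambda}

\title[Conformal structures on paper surfaces]{A short proof of the conformal structure theorem for paper surfaces}
\author{Claude}
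\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Carvalho and Hall gave a condition under which a surface, made from plane polygons by gluing infinitely many pairs of boundary segments, has a unique natural complex structure. A short proof of their theorem is given, under a weaker condition. Existence and uniqueness both come from a single length--area estimate for pairs of level curves. A modulus of continuity for the uniformizing map is also derived.
\end{abstract}

\maketitle

\section{Introduction}

Gluing the sides of a plane polygon in pairs produces a closed surface which is flat except at finitely many cone points. Since a cone is conformally a disk, the result is a Riemann surface. When infinitely many pairs of boundary segments are glued, the cone points can accumulate, perhaps on a Cantor set, and it is no longer clear that there is a complex structure at the points of accumulation, or that there is only one. Motivated by limits of pseudo-Anosov maps, de Carvalho and Hall~\cite{O2} found a sufficient condition for both. The purpose of this paper is to give a short proof of their result.

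\medskip
In more detail, let $S$ be a closed surface obtained in this way from a finite union $P$ of polygons. The image $G$ of $\partial P$ in $S$ is the \emph{scar}. It carries a path metric, and a measure pushed forward from arc length on $\partial P$. Write $m(q;r)$ for the measure of the ball of radius $r$ about $q$ in the scar. The results can be summarized as follows.

\bigskip
\noindent\textbf{Conformal Structure Theorem (Theorem~\ref{thm:main})}\,\, \emph{If $\int_0 \mathrm{d}r/m(q;r)$ diverges at each singular point $q$, then there is exactly one complex structure on $S$ which is the natural one away from the singular set.}

\bigskip
\noindent\textbf{Modulus of continuity of uniformizing map (Theorem~\ref{thm:global})}\,\, \emph{If in addition $P$ is one polygon and $S$ is a sphere, then the normalized uniformizing map has an explicit modulus of continuity, determined by the scar and by two constants measured in $P$.}
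\bigskip

These statements contain the two main theorems of~\cite{O2} (Remarks~\ref{rmk:compare} and~\ref{rmk:compare2}). The integral in that paper involves the component containing $q$ of the $r$-neighborhood of the singular set, and the number of boundary points of this component. Neither is needed here, and the condition above is strictly weaker (Example~\ref{ex:comb}).

Isolated singularities were treated in~\cite{O1}. The proof in~\cite{O2} uses the fact that the scar is a local dendrite, follows the components of neighborhoods of the singular set as they split, and builds a tree of nested annuli in a foliated collar. It then estimates their modules, and applies McMullen's criterion for absolute area zero~\cite{Mc} and the removability theory of such sets~\cite{AB,AS}. No other proof in this generality seems to be available. Rajala's uniformization theorem~\cite{Ra} applies when balls have area at most $Cr^2$, and Vasconcelos~\cite{Va} has obtained quasisymmetric parametrizations for a class of Ahlfors regular paper spheres, but the condition of~\cite{O2} implies no such bound on area.

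The proof below starts, as in~\cite{O2}, from a Koebe uniformization $\phi$ of the non-singular part of a disk in $S$. Everything just listed is then replaced by one statement, Lemma~\ref{lem:key}: \emph{for any two bounded univalent maps $\phi$ and $\psi$, and almost every $(s,t)$, the level sets $\re\phi=s$ and $\re\psi=t$ do not reach a common singular point.} With $\psi=\phi$, this shows that $\phi$ has a limit at each singular point. With general $\psi$, it shows that $\psi\circ\phi^{-1}$ is absolutely continuous on almost every line, and so holomorphic.

The tools are classical. The lemma combines the length--area method with Schur's test for integral kernels~\cite{Sc}. Absolute continuity on lines is a standard route to removability: see Jones and Smirnov~\cite{JS}, and \cite[Lemma~2.3]{ILRS} for a version close to the one used here. The use of the theorems of Koebe and Gr\"otzsch for the modulus of continuity follows~\cite{O1,O2}, with the annuli of those papers replaced by the usual estimate of capacity in terms of areas of balls (see~\cite{Gr}).

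\medskip
Section~\ref{sec:background} states the textbook results which are used, and Section~\ref{sec:paper} defines paper surfaces. The Conformal Structure Theorem is proved in Section~\ref{sec:conformal}, and the modulus of continuity is obtained in Section~\ref{sec:modulus}.

\section{Background}
\label{sec:background}

\subsection{Metric spaces and plane topology}

In a metric space, $B(x;r)$ is the open ball of radius $r$ about $x$, and the \emph{circle} $C(x;r)$ is the set of points at distance $r$ from $x$. One-dimensional Hausdorff measure is called \emph{length} and denoted $\ell$. It is not increased by $1$-Lipschitz maps, so every set $Y$ satisfies
\begin{equation}
\label{eq:circles}
\ell(Y)\ \ge\ \ell\bigl(\{r>0 : Y\cap C(x;r)\ne\emptyset\}\bigr).
\end{equation}
In particular, a set of zero length misses almost every circle about any given point, and is totally disconnected.

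\begin{thm}[{\cite[Chapter~IV]{HW}, \cite[\S61]{Ku}}]\mbox{}
\label{thm:top}
\begin{enumerate}[a)]
\item The complement of a relatively closed, totally disconnected subset of an open disk is connected and dense.
\item \textup{(Janiszewski)} If the union of two disjoint compact subsets of the Riemann sphere $\csph$ separates two points, then one of the two subsets separates them.
\end{enumerate}
\end{thm}

\subsection{Background geometric function theory}

References for the following are~\cite{Ah,AS,LV}. \emph{Univalent} means holomorphic and injective.

\begin{thm}[Koebe]
\label{thm:koebe}
A Riemann surface which is homeomorphic to a plane domain admits a univalent map into $\csph$.
\end{thm}

\begin{thm}[Weyl's lemma]
\label{thm:weyl}
Suppose that a continuous function on an open subset of $\C$ is locally absolutely continuous on almost every horizontal and vertical line, and that its partial derivatives are integrable and satisfy the Cauchy--Riemann equations almost everywhere. Then it is holomorphic.
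\end{thm}

The next two estimates are needed only in Section~\ref{sec:modulus}.

\begin{thm}\mbox{}
\label{thm:estimates}
\begin{enumerate}[a)]
\item \textup{(Koebe)} If $F\colon\{|z|<b\}\to\C$ is univalent, $F(0)=0$ and $F'(0)=1$, then the image of $F$ contains $\{|w|<b/4\}$, and $|F(z)|<2b$ for $|z|<b/2$.
\item \textup{(Gr\"otzsch)} Let $Y\subset\{|z|<R\}$ be an arc with endpoints $z_1,z_2$. Let $\nu\ge0$ be a Borel function with $\iint_\C\nu^2\le M$, and with $\int_\gamma\nu\,|\mathrm{d}z|\ge L>0$ for every rectifiable path $\gamma$ from $Y$ to $\{|z|=R\}$. Then $|z_1-z_2|\le 8R\exp(-2\pi L^2/M)$.
\end{enumerate}
\end{thm}

\section{Paper surfaces}
\label{sec:paper}

The terminology is that of~\cite{O1,O2}.

\begin{defns}[Paper-folding scheme, paper surface, scar]
Let $P\subset\C$ be a finite disjoint union of closed polygonal disks, with its intrinsic Euclidean metric $d_P$. A \emph{paper-folding scheme} $(P,\cP)$ is given by a countable family of pairs of segments in $\partial P$. The interiors of all the segments are disjoint, and their union has full length in $\partial P$. The points of the two segments in each pair are \emph{paired} by an isometry which reverses the boundary orientation.

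For $z,w\in P$, take the infimum of $\sum_{i=0}^n d_P(z_i,w_i)$ over all \emph{chains} in which $z_0=z$, $w_n=w$, and $w_i$ is paired with $z_{i+1}$ for $i<n$. Identifying points for which it vanishes gives a compact path metric space $(S,d)$ and a $1$-Lipschitz projection $\pi\colon P\to S$. It is assumed throughout that $S$ is a closed topological surface, called a \emph{paper surface}.

The \emph{scar} is $G=\pi(\partial P)$. Its intrinsic metric as a subset of $S$ is $d_G$, with open balls $B_G(q;r)$, and
\[ m(q;r):=\ell\bigl(\pi^{-1}(B_G(q;r))\bigr). \]
Balls and circles without a subscript are taken in $(S,d)$.
\end{defns}

Note that a $1$-Lipschitz function on $P$ which agrees at paired points descends to a $1$-Lipschitz function on $S$.

\begin{defns}[Vertex, singular point]
A point of $G$ is a \emph{vertex} unless it has exactly two preimages, neither of which is a corner of $P$. The set of vertices is $\cV$. The \emph{singular set} $\cV^s\subset\bcV$ is the closed set consisting of the accumulation points of $\cV$ and the points with infinitely many preimages.
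\end{defns}

The Conformal Structure Theorem presupposes the following description of the non-singular part of $S$, which is established in~\cite{O1}. The set $S\setminus\bcV$ is locally isometric to the plane, and the non-singular vertices are cone points. This gives $S\setminus\cV^s$ its \emph{natural complex structure}. Near a non-singular point $q\in G$ with $n$ preimages, the scar consists of $n$ segments issuing from $q$, and $m(q;r)=2nr$ for small~$r$. No other result about paper surfaces is used in the proofs.

\begin{defns}[$A$, $h$, $K$]
The \emph{area} $A$ on $S$ is the push-forward of Lebesgue measure on $P$. It vanishes on $G$, and is the Euclidean area on $S\setminus\bcV$.

The \emph{height} $h$ is the $1$-Lipschitz function on $S$ induced by distance to $\partial P$, so that $h(x)=d(x,G)$. If $r\le h(x)$ then $B(x;r)$ is the projection of a Euclidean disk of radius $r$.

Finally, $K\ge1$ is a constant such that any two points $z,w$ on the boundary of the same polygon are joined in $\partial P$ by a path of length at most $K d_P(z,w)$. It exists because there are finitely many corners, all with positive angle.
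\end{defns}

\begin{lem}
\label{lem:basic}
\textup{a)} $\ell(\bcV)=0$. \quad \textup{b)} $d_G\le Kd$ on $G$.
\end{lem}

\begin{proof}
a) Let $w,w'$ be paired points interior to their segments. For small $\veps>0$, the function $z\mapsto\min\{\veps,d_P(z,w),d_P(z,w')\}$ agrees at paired points, and so descends to $S$. Thus $w$ and $w'$ are the only preimages of $\pi(w)$, which is therefore not a vertex. The points of $\partial P$ interior to no paired segment form a compact set of zero length, and its projection contains $\bcV$.

b) All the points of a chain between two points of $\partial P$ lie in $\partial P$. Replace each step by a path in $\partial P$ at most $K$ times as long, and project to $G$.
\end{proof}

\section{Conformal structures on paper surfaces}
\label{sec:conformal}

\subsection{Statement of results}

\begin{thm}
\label{thm:main}
Let $S$ be a paper surface and $\Lambda$ be a relatively open subset of $\cV^s$. Suppose that
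\begin{equation}
\label{eq:div}
\int_0\frac{\mathrm{d}r}{m(q;r)}=\infty
\end{equation}
for every $q\in\Lambda$. Then the natural complex structure on $S\setminus\cV^s$ has a unique extension to $(S\setminus\cV^s)\cup\Lambda$. In particular, if $\Lambda=\cV^s$ then $S$ becomes a closed Riemann surface.
\end{thm}

\begin{rmk}
\label{rmk:compare}
In~\cite{O2}, $\Lambda$ is open and closed in $\cV^s$, and the hypothesis at each $q\in\Lambda$ is
\begin{equation}
\label{eq:old}
\int_0\frac{\mathrm{d}r}{\cm(q;r)+r\cdot\cn(q;r)}=\infty .
\end{equation}
Here $\cm(q;r)$ is the push-forward measure of the component of $\{x\in G: d_G(x,\Lambda)<r\}$ containing $q$, and $\cn(q;r)$ is the number of its boundary points. The ball $B_G(q;r)$ is connected, so it lies in this component. Hence $m\le\cm$, and \eqref{eq:old} implies~\eqref{eq:div}.
\end{rmk}

\subsection{An example}

\begin{example}
\label{ex:comb}
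Form a plane tree from the interval $[-1,2]$ by attaching a vertical segment of length $2^{-n-j}$ at $1/n+2^{-n-j}$, for all $n,j\ge1$. The tree has length~$4$. Parametrize the walk around it by the boundary of a square of perimeter~$8$, and pair the two passages along each edge, subdividing at the corners of the square. The result is a paper sphere whose scar is the tree, with $\cV^s=\{0\}\cup\{1/n:n\ge1\}$. Take $\Lambda=\cV^s$.

For $q\in\Lambda$ and small $r$, the segments attached within distance $r$ of $q$ have total length at most $2r$. So $m(q;r)\le8r$, and \eqref{eq:div} holds. On the other hand, $1/n-1/(n+1)<2r$ when $n\ge r^{-1/2}$, so the component defining $\cm(0;r)$ contains $[0,\sqrt r/2]$. Thus $\cm(0;r)\ge\sqrt r$, and \eqref{eq:old} fails at $0$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Preliminaries}

Balls will be measured by the weighted area
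\[ V(x;r):=\int_{B(x;r)}h^{-1/2}\rmd A. \]
It is positive, and the next lemma shows that it is finite.

\begin{lem}
\label{lem:V}
$V(q;r)\le 8\pi\sqrt r\; m(q;3Kr)$ for all $q\in G$ and $r>0$.
\end{lem}

\begin{proof}
Let $T=\pi^{-1}(B_G(q;3Kr))$. Let $z$ be an interior point of $P$ with $\pi(z)\in B(q;r)$, and write $h=h(\pi(z))<r$. Consider the arc of $\partial P$ of length $2h$ centered at a boundary point nearest to $z$. Each of its points $w$ has $|z-w|\le d_P(z,w)\le2h$. Hence $d(\pi(w),q)<3r$, and $w\in T$ by Lemma~\ref{lem:basic}~b). Therefore
\[ h^{-1/2}=\sqrt2\cdot 2h\cdot(2h)^{-3/2}\le\sqrt2\int_{\{w\in T\,:\,|z-w|<2r\}}|z-w|^{-3/2}\rmd\ell(w). \]
Now integrate over $z$, using that the integral of $|z-w|^{-3/2}$ over the disk $|z-w|<2r$ is $4\pi\sqrt{2r}$.
\end{proof}

\subsubsection{Pairs of level sets}

\begin{defn}[Reaching a point]
A set $\gamma\subset S$ \emph{reaches} $q$ if $\ell(\gamma\cap B(q;r))\ge r$ for all sufficiently small $r$. By~\eqref{eq:circles}, this holds if $\gamma$ meets $C(q;r)$ for almost every small~$r$.
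\end{defn}

\begin{lem}
\label{lem:key}
Assume \eqref{eq:div} at every point of $\Lambda$. Let $W\subset S\setminus\cV^s$ be open, and $\phi,\psi\colon W\to\C$ be bounded and univalent. Then, for almost every $(s,t)\in\R^2$, no point of $\Lambda$ is reached by both $\gamma_s=\{\re\phi=s\}$ and $\gamma'_t=\{\re\psi=t\}$.
\end{lem}

\begin{proof}
Since $\ell(\bcV)=0$, it can be assumed that $W$ is disjoint from $\bcV$. Define
\[ k(x,y)=\int_{\max\{d(x,y),\,h(x),\,h(y)\}}^{\infty}\frac{r^{-3/2}\rmd r}{\sqrt{V(x;r)V(y;r)}},
\qquad I(s,t)=\int_{\gamma_s}\int_{\gamma'_t}k\rmd\ell\rmd\ell. \]

Suppose that $\gamma_s$ and $\gamma'_t$ both reach $q\in\Lambda$. If $x,y\in B(q;r/2)$, then $r$ is in the range of integration for $k(x,y)$, and both $V(x;r)$ and $V(y;r)$ are at most $V(q;2r)$. So, for some $\veps>0$, Lemma~\ref{lem:V} and~\eqref{eq:div} give
\[ I(s,t)\ \ge\ \int_0^\veps\frac{(r/2)^2\,r^{-3/2}}{V(q;2r)}\rmd r\ \ge\ \frac1{32\sqrt2\,\pi}\int_0^\veps\frac{\mathrm{d}r}{m(q;6Kr)}=\infty. \]

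It therefore suffices to show that $I$ is integrable over $\R^2$. Put $f=|\phi'|$ and $g=|\psi'|$ on $W$, computed in isometric local coordinates, and $f=g=0$ elsewhere. Then $\int f^2\rmd A$ and $\int g^2\rmd A$ are finite, being the areas of $\phi(W)$ and $\psi(W)$. Fubini's theorem in the coordinates $\phi$ and $\psi$ gives
\[ \iint_{\R^2} I(s,t)\rmd s\rmd t=\iint_{S\times S} k(x,y)f(x)g(y)\rmd A(x)\rmd A(y). \]
For $x,y\notin G$, the inequality of arithmetic and geometric means gives
\[ \frac{f(x)g(y)}{\sqrt{V(x;r)V(y;r)}}\ \le\ \frac{f(x)^2h(x)^{1/2}}{2}\cdot\frac{h(y)^{-1/2}}{V(x;r)}+\frac{g(y)^2h(y)^{1/2}}{2}\cdot\frac{h(x)^{-1/2}}{V(y;r)}. \]
Integrating the first term over $y\in B(x;r)$ leaves $f(x)^2h(x)^{1/2}/2$. Integrating this against $r^{-3/2}\rmd r$ over $r>h(x)$ leaves $f(x)^2$. The second term is symmetric, and so
\[ \iint_{\R^2}I(s,t)\rmd s\rmd t\ \le\ \int f^2\rmd A+\int g^2\rmd A<\infty. \qedhere \]
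\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

The set $X=(S\setminus\cV^s)\cup\Lambda$ is open in $S$. The set $\Lambda$ is closed in $X$ and has zero length. By Theorem~\ref{thm:top}~a), $D\setminus\Lambda$ is connected and dense in $D$ for every open topological disk $D\subset X$.

Call a homeomorphism from an open subset of $X$ onto an open subset of $\C$ a \emph{chart} if it is holomorphic off $\Lambda$. It will be shown that the charts cover $X$ and are holomorphically compatible. They then define an extension of the natural complex structure. It is the only one, since the local coordinates of any extension are charts.

\medskip
\noindent\textbf{The charts cover $X$.}
Let $D\subset X$ be an open topological disk and $W=D\setminus\Lambda$. By Theorem~\ref{thm:koebe} there is a univalent map $\phi\colon W\to\csph$. After a M\"obius transformation, $\phi(p)=\infty$ for a chosen point $p\in W$. It is enough to extend $\phi$ to a continuous injection on $D$: by invariance of domain, this is a chart on $D\setminus\{p\}$.

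Fix $q\in D\cap\Lambda$, and $r_0<d(q,p)$ with $B(q;r_0)\subset D$. Then $\phi$ is bounded on $W_0=B(q;r_0)\setminus\Lambda$. Call $r\in(0,r_0)$ \emph{good} if $C(q;r)$ misses $\Lambda$; by~\eqref{eq:circles}, almost every $r$ is good. For good $r$, the set $\Gamma_r=\phi(C(q;r))$ is compact, and
\begin{equation}
\label{eq:sep}
\Gamma_r\text{ separates }\phi(x)\text{ from }\phi(y)\text{ in }\csph\quad\text{if $x,y\in W$ and }d(q,x)<r<d(q,y).
\end{equation}
This follows from Theorem~\ref{thm:top}~b), since these points are separated by the union of $\Gamma_r$ and $\csph\setminus\phi(W)$, but not by $\csph\setminus\phi(W)$.

Suppose that $s$ lies strictly between the lower and upper limits of $\re\phi$ at $q$. Small disks about $q$ remain connected when $\Lambda$ is removed, so the level set $\{\re\phi=s\}$ has points $x$ arbitrarily close to $q$. By~\eqref{eq:sep}, a vertical ray from $\phi(x)$ to $\infty=\phi(p)$ meets $\Gamma_r$ for every good $r>d(q,x)$. The level set therefore meets $C(q;r)$ for every good $r$, and so reaches $q$. By Lemma~\ref{lem:key}, applied on $W_0$ with $\psi=\phi$, this cannot happen for a whole interval of values of $s$. Hence $\re\phi$ has a limit at $q$. So does $\im\phi=\re(-i\phi)$, and $\phi$ extends continuously to $D$.

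The value $\phi(q)$ is not in the open set $\phi(W)$, since $(\phi|_W)^{-1}$ is continuous there and $q\notin W$. If $q'$ is another point of $D\cap\Lambda$, choose a good $r<d(q,q')$. Neither $\phi(q)$ nor $\phi(q')$ lies on $\Gamma_r$, so letting $x\to q$ and $y\to q'$ in~\eqref{eq:sep} shows that $\Gamma_r$ separates them. Thus $\phi$ is injective.

\medskip
\noindent\textbf{The charts are compatible.}
The question is local, so let $\phi$ and $\psi$ be bounded charts with the same domain $D$. Write $\Omega=\phi(D)$, $E=\phi(D\cap\Lambda)$, and $\tau=\psi\circ\phi^{-1}$. Then $\tau$ is continuous on $\Omega$ and holomorphic on $\Omega\setminus E$. Its derivative is square integrable on $\Omega\setminus E$ because $\psi(D)$ has finite area, and hence is integrable.

For $q\in D\cap\Lambda$, the level sets of $\re\phi$ and $\re\psi$ through $q$ contain arcs through $q$. They therefore reach $q$, even after $\Lambda$ is removed from them. By Lemma~\ref{lem:key}, the set
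\[ \{(\re\phi(q),\,\re\psi(q)) : q\in D\cap\Lambda\}\subset\R^2 \]
has zero area. Multiplying $\phi$ or $\psi$ by $-i$, the same is true with $\im$ in place of either or both occurrences of $\re$. The case $\psi=\phi$ shows that $E$ has zero area.

By Fubini's theorem, for almost every horizontal or vertical line $L$, the sets $\re\tau(E\cap L)$ and $\im\tau(E\cap L)$ have zero length, and $\tau'$ is integrable on $L\cap\Omega\setminus E$. For any segment $[z,w]\subset L\cap\Omega$ it follows that
\[ |\re\tau(z)-\re\tau(w)|\le\ell\bigl(\re\tau([z,w])\bigr)=\ell\bigl(\re\tau([z,w]\setminus E)\bigr)\le\int_{[z,w]\setminus E}|\tau'|\rmd\ell, \]
and likewise for $\im\tau$. So $\tau$ is locally absolutely continuous on $L\cap\Omega$, and is holomorphic by Theorem~\ref{thm:weyl}.
\qed

\section{Modulus of continuity}
\label{sec:modulus}

\subsection{Preliminaries}

In this section $P$ is a single polygon and $S$ is a sphere, as is the case for the \emph{plain} schemes considered in~\cite{O2}. Condition~\eqref{eq:div} is assumed at every singular point. It then holds throughout $G$, since $m(q;r)=2nr$ for small $r$ at the other points.

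By Theorem~\ref{thm:main} there is a conformal isomorphism $u\colon S\to\csph$. It is normalized as in~\cite{O2}: $u$ vanishes at a chosen point of $G$, and $1/(u\circ\pi)$ has value $0$ and derivative $1$ at a chosen interior point of $P$, whose projection is denoted $p_\infty$. Fix $a$ with $0<a\le h(p_\infty)$, and let $R=\max\{16/a,\,2a\}$.

\begin{lem}
\label{lem:balls}
Let $x\in S$, and let $q$ be a point of $G$ nearest to $x$.
\begin{enumerate}[a)]
\item One of $u$ and $1/u$ maps $B(x;a/8)$ into $\{|z|<R\}$.
\item $A(B(x;r))\le16\pi r\,m(q;6Kr)$ for all $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
a) By Theorem~\ref{thm:estimates}~a), $|1/u|<2a$ on $B(p_\infty;a/2)$, and $|u|\le16/a$ outside $B(p_\infty;a/4)$. The ball $B(x;a/8)$ lies in one of these two regions, and its image is open.

b) If $r\le h(x)$, then the area is $\pi r^2$, while $m(q;r)\ge2r$. Otherwise $B(x;r)\subset B(q;2r)$, where $h<2r$. The area is then at most $\sqrt{2r}\,V(q;2r)$, and Lemma~\ref{lem:V} applies.
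\end{proof}

\subsection{Modulus of continuity at a point}

The spherical metric $d_\csph$ is invariant under $z\mapsto1/z$, and satisfies $d_\csph(z,w)\le2|z-w|$.

\begin{thm}
\label{thm:local}
Let $x,y\in S$ with $0<d(x,y)=t<a/(24K)$, and let $q$ be a point of $G$ nearest to $x$. Then
\[ d_\csph(u(x),u(y))\le16R\exp\left(-\frac1{192K}\int_{24Kt}^{a}\frac{\mathrm{d}s}{m(q;s)}\right). \]
\end{thm}

\begin{proof}
Let $r_j=2^{-j}a/8$, and let $n\ge1$ be the largest integer with $r_n>t$. Put $m_j=m(q;12Kr_j)$ and $L=\sum_{j=1}^n r_j/m_j$. Define $\lambda=1/m_j$ on $B(x;2r_j)\setminus B(x;r_j)$ for $1\le j\le n$, and $\lambda=0$ elsewhere. Lemma~\ref{lem:balls}~b) gives $\int\lambda^2\rmd A\le32\pi L$. By~\eqref{eq:circles} and Lemma~\ref{lem:basic}~a), the image $\gamma$ of any path from $B(x;r_n)$ to $S\setminus B(x;r_0)$ satisfies $\int_{\gamma\setminus\bcV}\lambda\rmd\ell\ge L$.

Let $v\in\{u,1/u\}$ be given by Lemma~\ref{lem:balls}~a), and let $Y$ be the image under $v$ of an arc from $x$ to $y$ in $B(x;r_n)$. Set $\nu=(\lambda/|v'|)\circ v^{-1}$ on $v(B(x;r_0)\setminus\bcV)$, and $\nu=0$ elsewhere. Theorem~\ref{thm:estimates}~b) gives $|v(x)-v(y)|\le8Re^{-L/16}$. Finally, $m(q;\cdot)$ is non-decreasing, so
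\[ 12KL\ \ge\ \sum_{j=1}^n\int_{12Kr_j}^{24Kr_j}\frac{\mathrm{d}s}{m(q;s)}\ \ge\ \int_{24Kt}^a\frac{\mathrm{d}s}{m(q;s)}. \qedhere \]
\end{proof}

\subsection{Global modulus of continuity}

A \emph{global modulus of continuity} for $u$ is a continuous, strictly increasing function $\rho$ on an interval $[0,\veps)$, with $\rho(0)=0$, such that $d_\csph(u(x),u(y))\le\rho(d(x,y))$ whenever $d(x,y)<\veps$. It is then also one for $u\circ\pi$ on $(P,d_P)$. In the following theorem one can always take $\iota=1/m$; other choices allow comparison with~\cite{O2}.

\begin{thm}
\label{thm:global}
Let $\iota\colon G\times(0,a)\to[0,\infty)$ be measurable in the second variable, with $\iota\le1/m$ and $\int_0\iota(p;s)\rmd s=\infty$ for every $p\in G$. For $t>0$ define
\[ J(t)=\inf_{q\in G}\ \sup_{p\in G}\ \int_{2(t+d_G(p,q))}^{a}\iota(p;s)\rmd s, \]
where the integral is zero if its lower limit exceeds $a$. Then
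\[ \rho(t)=t+16R\exp\left(-\frac{J(24Kt)}{384K}\right),\qquad\rho(0)=0, \]
is a global modulus of continuity for $u$ on $[0,a/(24K))$. It depends only on $K$, $a$, and $\iota$, regarded as a function on the metric space $G\times(0,a)$.
\end{thm}

\begin{proof}
If $d_G(p,q)\le s<a/2$ then $B_G(q;s)\subset B_G(p;2s)$, so $1/m(q;s)\ge\iota(p;2s)$. Hence $\int_t^a\mathrm{d}s/m(q;s)\ge J(t)/2$ for every $q\in G$ and $t<a$, and the required inequality follows from Theorem~\ref{thm:local}.

The function $J$ is non-increasing, and it is locally Lipschitz because $\iota(p;s)\le1/m(p;s)\le1/(2s)$. It remains to check that $J(t)\to\infty$ as $t\to0$. Given $N$, each $p\in G$ has an $\veps_p>0$ with $\int_{4\veps_p}^a\iota(p;s)\rmd s\ge N$. Finitely many of the balls $B_G(p;\veps_p)$ cover $G$, and $J(t)\ge N$ once $t$ is smaller than all of their radii.
\end{proof}

\begin{rmk}
\label{rmk:compare2}
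The global modulus of~\cite{O2} is obtained under~\eqref{eq:old} with $\Lambda=\cV^s$. It depends only on $|\partial P|$, a collaring height $\bh$, a radius $\br$, and the \emph{goodness functions} on the scar. Theorem~\ref{thm:global} gives a different formula with the same dependence, as follows.

For $r<\br$, the goodness function at $q$ is a constant less than $1$ times the integrand of~\eqref{eq:old}, with $\{q\}$ in place of $\Lambda$ if $q$ is not singular. Extended by zero for $r\ge\br$, it is an admissible choice of $\iota$.

The collar is a union of trapezoids in $P$ of height $\bh$, based on the sides of $P$ and meeting only along common legs. Each top is at least half as long as its base. A path from $\partial P$ which leaves the collar has length at least $\bh$, and $p_\infty$ is chosen outside the collar, so one can take $a=\bh$.

Now retract each trapezoid to its base along the segments joining proportional points of top and base. Lengths parallel to the base are at most doubled. The angle $\theta$ between such a segment and the base satisfies $\bh/\sin\theta\le\operatorname{diam}P\le|\partial P|/2$. The gradient of the retraction is therefore at most $2/\sin\theta\le|\partial P|/\bh$. A shortest path between two points of $\partial P$ either stays in the collar, and can be retracted, or has length at least $\bh$. Hence one can take $K=|\partial P|/\bh$.
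\end{rmk}

\end{document}
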